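# The optimal range of zero-lag synchronization with multiple self-feedbacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multiple self-feedbacks allow two mutually coupled chaotic units to synchronize at zero lag over a range of mutual delays. We determine how large this range can be for Bernoulli maps with slope $a$ and $N$ self-feedbacks. As $a\to1$, the optimum over all delays and coupling strengths is asymptotic to $2(2\pi^2\gamma_N)^{N/2}(N+1)^{-(N+1)/2}(a-1)^{-1-N/2}$, where $\gamma_N$ is Hermite's constant. It is reached by explicit delays built from the densest lattice packing of spheres in $N$ dimensions. For every fixed $1<a<3$, random delays give a range that is exponential in $N$, and no choice gives more than exponential growth. For $a>3$ the range is bounded independently of $N$.

---

Chaotic systems that exchange signals can lock onto a common trajectory [1]. They can do so without any time shift, even when the signals travel for a long time. Such zero-lag synchronization (ZLS) has been observed between cortical areas [2] and between semiconductor lasers [3], and it underlies a proposal for key exchange over a public channel [4]. In these applications the distance between the partners is rarely known precisely. It therefore matters how large a range of mutual delays one fixed pair of units can tolerate.

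Zigzag, Butkovski, Englert, Kinzel and Kanter [5] found that several self-feedbacks, with delays $\tau_{d_l}$, widen this range. From simulations and numerically computed roots they inferred that ZLS occurs near mutual delays $\tau_c$ satisfying $\sum_l n_l\tau_{d_l}+m\tau_c=0$ with bounded integers. With four self-feedbacks they obtained ZLS up to $\tau_c\approx700$. Later work added multiple mutual delays, excluded certain delay ratios by symmetry, and derived stability conditions for long delays [6,7]. Resonances between delays were also related to the greatest common divisor of the loop lengths [8]. A fixed chaotic pair cannot synchronize when its mutual delay tends to infinity [7,9], so the range is finite. To our knowledge, its optimal size, its growth with the number of feedbacks and the best choice of delays have not been determined.

In this letter we first solve the optimization for any fixed number $N$ of self-feedbacks in the limit of weak chaos, including the constant. We then fix the map and let $N$ grow, and show that the range is exponential in $N$ below a sharp threshold of the slope. All results are proved analytically. As in [5], stability means linear stability transverse to the synchronized motion.

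We use the model of [5], with the Bernoulli map $f(x)=ax \bmod 1$, $a>1$:

$$
x_t=(1-\varepsilon)f(x_{t-1})+\varepsilon\Big[\kappa\sum_{l=1}^N\alpha_l f(x_{t-\tau_{d_l}})+(1-\kappa)f(y_{t-\tau_c})\Big],\tag{1}
$$

together with the same equation with $x$ and $y$ exchanged. The delays are positive integers, $\varepsilon,\kappa\in[0,1]$, $\alpha_l\ge0$ and $\sum\alpha_l=1$. We write $\eta=a-1$, $n=N+1$, $\tau=\tau_c$, $\tau_0=1$, $\tau_l=\tau_{d_l}$ and

$$
c_0=a(1-\varepsilon),\qquad c_l=a\varepsilon\kappa\alpha_l,\qquad b=a\varepsilon(1-\kappa).
$$

These are arbitrary nonnegative numbers with sum $a$. A perturbation $\delta x_t-\delta y_t\propto z^{-t}$ gives the characteristic polynomial

$$
F_\tau(z)=1-Q(z)+bz^\tau,\qquad Q(z)=\sum_{l=0}^N c_lz^{\tau_l}.\tag{2}
$$

We call $\tau$ *stable* if $F_\tau$ has no zero in $|z|\le1$. Since $F_\tau(0)=1$, stability requires

$$
F_\tau(1)=2b-\eta>0.\tag{3}
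$$

The synchronized motion is chaotic for all parameters, because its characteristic equation $Q(z)+bz^\tau=1$ has a root in $(0,1)$.

Let $R_N(a)$ be the largest $L$ such that one choice of the $N$ delays and of $\varepsilon,\kappa,\alpha_l$ makes all of $\tau=1,\dots,L$ stable. Hermite's constant $\gamma_N$ is the least number such that every $N$-dimensional lattice with cell volume $V$ has a nonzero vector of squared length at most $\gamma_NV^{2/N}$. The extremal lattices are those of the densest lattice packings [10].

**Theorem 1.** *For every fixed $N\ge1$, as $a\to1^+$,*

$$
R_N(a)\sim A_N\,(a-1)^{-1-N/2},\qquad A_N=\frac{2\,(2\pi^2\gamma_N)^{N/2}}{(N+1)^{(N+1)/2}}.\tag{4}
$$

*The same asymptotic upper bound holds for the length of any interval of stable mutual delays.*

The known values of $\gamma_N$ give $A_1=\sqrt2\,\pi$, $A_2=8\pi^2/9$, $A_3=\pi^3/2$ and $A_4=16\pi^4/5^{5/2}$. For the case $N=4$, $a=1.1$ studied in [5], the right side of (4) is about $2.8\times10^4$, although the theorem does not bound the correction at this value of $a$.

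In the proof, $O(\cdot)$ and $o(\cdot)$ refer to $\eta\to0$ at fixed $N$. Put

$$
\mu=\sum_l c_l\tau_l,\qquad \mu_*=n^{-n/2}\,(2\pi^2\gamma_N/\eta)^{N/2},
$$

so that (4) reads $R_N\sim2\mu_*/\eta$.

We begin with the lattice behind this formula. Suppose all $c_l>0$. A *phase vector* is a vector $\phi\in\mathbb R^{n}$ with $\phi_l\equiv\tau_l\theta \pmod{2\pi}$ for some $\theta$. Since $\tau_0=1$, one may take $\theta=\phi_0$. We use the norm $\|\phi\|^2=\sum c_l\phi_l^2$.

Let $\Lambda$ be the set of phase vectors in the hyperplane $\sum c_l\phi_l=0$, and write $\vec\tau=(\tau_0,\dots,\tau_N)$. Any phase vector is projected into $\Lambda$ by

$$
\phi\mapsto\phi-u\vec\tau,\qquad u=\mu^{-1}\sum_l c_l\phi_l.\tag{5}
$$

Because $c_l\tau_l\le\mu$, this changes each component by at most $|\sum c_l\phi_l|/\min c_l$.

The set $\Lambda$ is the image of $2\pi\mathbb Z^{n}$ under this projection. The vectors $\vec\tau,e_1,\dots,e_N$ form a basis of $\mathbb Z^n$, so $\Lambda$ is a lattice of dimension $N$. In our norm the cell of $2\pi\mathbb Z^n$ has volume $(2\pi)^n\prod c_l^{1/2}$, and $2\pi\vec\tau$ has height $2\pi\mu/\sqrt{Q(1)}$ above the hyperplane. Hence $\Lambda$ has cell volume

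$$
V=(2\pi)^N\mu^{-1}\Big(Q(1)\prod_l c_l\Big)^{1/2}.
$$

Since $Q(1)\le a$ and $\prod c_l\le(a/n)^n$, there is a nonzero $\phi\in\Lambda$ with

$$
\|\phi\|^2\le2\eta\,\big(a^{1+N/2}\mu_*/\mu\big)^{2/N}.\tag{6}
$$

*Construction of the optimal delays.* We adapt the lifting construction of Sloane, Vaishampayan and Costa [11], who approximated arbitrary lattices by orthogonal projections of a cubic lattice. Fix $0<\delta<1$ and take

$$
b=(1+\delta)\eta/2,\qquad c_0=\dots=c_N=(a-b)/n .
$$

On the hyperplane $\sum\phi_l=0$ use the coordinates $x=(\phi_0,\dots,\phi_{N-1})$. The quadratic form $q(x)=n^{-1}\sum_{l=0}^N\phi_l^2$ has determinant $n^{1-N}$. Let $\Gamma$ be a Gram matrix of a densest lattice, scaled to minimal length one, so that $\det\Gamma=\gamma_N^{-N}$.

Cholesky factorization of both forms gives a lower triangular matrix $B$, with positive diagonal, such that

$$
q(x)=(Bx)^T\Gamma(Bx),\qquad \det B=n^{(1-N)/2}\gamma_N^{N/2}.
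$$

Label its rows by $l=1,\dots,N$ and its columns by $j=0,\dots,N-1$. Define the delays recursively by

$$
\tau_l=\sum_{j<l}\lfloor wB_{lj}\rfloor\,\tau_j,\qquad w=\Big(\frac{2\pi^2}{(1+\delta)\eta}\Big)^{1/2}.\tag{7}
$$

By induction $\tau_l\sim w^l\prod_{i\le l}B_{i,i-1}$. The delays are therefore positive for small $\eta$, and

$$
\mu\sim w^N\det B/n=(1+\delta)^{-N/2}\mu_* .
$$

For $\phi\in\Lambda$, the numbers $k_l=(\sum_{j<l}\lfloor wB_{lj}\rfloor\phi_j-\phi_l)/2\pi$ are integers, and $2\pi k=(wB+O(1))x$. Thus $\phi\ne0$ implies $k\ne0$, and then

$$
\|\phi\|^2=(1+o(1))(2\pi/w)^2\,k^T\Gamma k\ \ge\ (2+2\delta-o(1))\,\eta.\tag{8}
$$

We claim that every $\tau\le(1-\delta)\mu/b$ is stable. Suppose that $F_\tau(z)=0$ with $z=e^{-s}$, $s=\sigma-i\theta$, $\sigma\ge0$ and $\theta\in(-\pi,\pi]$. Choose the phases $\phi_l$ of $\theta$ in $(-\pi,\pi]$. From $Q(z)=1+bz^\tau$ we get

$$
\sum_l c_l(1-e^{-\sigma\tau_l}\cos\phi_l)\le\eta,\qquad \Big|\sum_l c_le^{-\sigma\tau_l}\sin\phi_l\Big|\le b.
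$$

The first inequality gives $\sigma\tau_l=O(\eta)$, $\phi_l=O(\sqrt\eta)$ and $\|\phi\|^2\le(2+o(1))\eta$. The second then gives $\sum c_l\phi_l=O(\eta)$. The projection (5) thus moves $\phi$ by $O(\eta)$, and by (8) its image must be zero. Hence $\phi=\theta\vec\tau$, and $\tau_l|s|=O(\eta)$ for all $l$.

Let $h(x)=\int_0^1e^{-vx}\,dv$. For $\operatorname{Re}x\ge0$ it satisfies $|h(x)|\le1$ and $|1-h(x)|\le|x|/2$. We have the identity

$$
F_\tau(e^{-s})=2b-\eta+sZ,\qquad Z=\sum_l c_l\tau_l\,h(\tau_ls)-b\tau\,h(\tau s).
$$

Here $\operatorname{Re}Z\ge\mu(1-O(\eta))-b\tau>0$. So $s=-(2b-\eta)/Z$ has negative real part, a contradiction. This proves the claim. Letting $\delta\to0$ after $\eta\to0$ gives $R_N\ge(1-o(1))\,2\mu_*/\eta$.

The converse must cover all coupling strengths, including very weak feedbacks with very long delays. We prepare three lemmas. The first two rest on Laguerre's inequality [12]: if a polynomial $G$ of degree at most $d$ has no zero in $|z|\le1$, then in this disc

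$$
\operatorname{Re}\frac{zG'(z)}{G(z)}=\sum_{j}\operatorname{Re}\frac{z}{z-z_j}\le\frac d2,\tag{9}
$$

where the $z_j$ are the zeros of $G$.

**Lemma 1.** *If all $c_l\ge\eta/2$, every stable $\tau$ satisfies $\tau\le2\mu/\eta$.*

*Proof.* If $\tau\le\tau_l$ for some $l$, then $\tau\le\mu/c_l\le2\mu/\eta$. Otherwise (9) at $z=1$ with $d=\tau$, together with (3), gives $b\tau-\mu\le(2b-\eta)\tau/2$. ∎

**Lemma 2.** *Let $\omega=2^{-N-4}$. Suppose that at a point $z$ of the unit circle, $z^{\tau_l}=e^{i\phi_l}$ and $z^\tau=-e^{i\psi}$ with $|\phi_l|,|\psi|\le\omega$. If $\operatorname{Re}F_\tau(z)<0$ and $|\operatorname{Im}F_\tau(z)|\le\omega|F_\tau(z)|$, then $\tau$ is not stable.*

*Proof.* Assume that $\tau$ is stable. Set $G_0=F_\tau$ and $G_{j+1}=G_j-zG_j'/d_j$, where $d_j$ is the largest exponent remaining among the $N+2$ nonconstant terms of (2). Each step multiplies these terms by factors in $[0,1]$ and removes at least one. Hence $G_p\equiv1$ for some $p\le N+2$. By (9) and induction, every $G_j$ is free of zeros in the disc, and $\operatorname{Re}(G_{j+1}/G_j)\ge1/2$ there.

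For the values $g_j=G_j(z)$ at the given point, this implies

$$
|g_j|\le2|g_{j+1}|,\qquad |g_{j+1}-g_j|\le|g_{j+1}|,\qquad |\arg(g_{j+1}/g_j)|<\pi/2 .
$$

The increment $g_{j+1}-g_j$ is a nonnegative combination of the $e^{i\phi_l}$ and $e^{i\psi}$, so its argument is at most $\omega$ in modulus. Therefore $\sigma_j=|\operatorname{Im}g_j|/|g_j|$ obeys $\sigma_{j+1}\le2\sigma_j+\omega$, and all $\sigma_j<2^{N+3}\omega=1/2$.

Every $g_j$ thus lies within an angle $\pi/6$ of the real axis. Successive arguments differ by less than $\pi/2$, so $\operatorname{Re}g_j$ never changes sign. This contradicts $\operatorname{Re}g_0<0$ and $g_p=1$. ∎

The third lemma is Dirichlet's box principle with one added linear constraint.

**Lemma 3.** *Let $v_l\ge0$, $0<\lambda_l<\pi$ and $\nu>0$. Call $\theta$ resonant if its phases $\phi_l\in(-\pi,\pi]$ satisfy $|\phi_l|\le\lambda_l$ and $|\sum v_l\phi_l|\le\nu$. Put*

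$$
K=\Big(1+\nu^{-1}\sum_l v_l\lambda_l\Big)\prod_{l=0}^N(1+2\pi/\lambda_l).
$$

*Resonant angles fill at least a fraction $1/K$ of the circle. For every integer $M>K$, some angle $2\pi j/M$ with $0<j<M$ is resonant.*

*Proof.* Write $\tau_l\theta \bmod 2\pi$ as $k_l\lambda_l+x_l$, with $k_l$ an integer and $0\le x_l<\lambda_l$. Classify angles by $k_0,\dots,k_N$ and $\lfloor\sum v_lx_l/\nu\rfloor$. There are at most $K$ classes, and the difference of two angles in one class is resonant. Some class fills at least a fraction $1/K$ of the circle, and some class contains two of the $M$ angles. ∎

*Upper bound in Theorem 1.* Suppose that, along a sequence $\eta\to0$, there are systems with an interval of $L\ge(1+\delta)2\mu_*/\eta$ stable delays, for a fixed $\delta>0$.

We first show that no $c_l$ can be small. Apply Lemma 3 with

$$
v_l=c_l,\qquad \lambda_l=\omega\sqrt{\frac{\eta}{n(c_l+\eta)}},\qquad \nu=\omega\eta/4 .
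$$

Then $\sum c_l\lambda_l^2\le\omega^2\eta$ and $\sum c_l\lambda_l\le\omega\sqrt{a\eta}$, so $K=O\big(\eta^{-1-N/2}\prod\sqrt{c_l+\eta}\big)$.

If $L\ge2K$, take a power of two $M$ with $K<M\le L$, and a resonant $z=e^{2\pi ij/M}\neq1$. This root of unity has even order. The interval contains every residue modulo $M$, so it contains a $\tau$ with $z^\tau=-1$. For this $\tau$,

$$
|F_\tau(z)+\eta|=\Big|\sum_l c_l(1-e^{i\phi_l})\Big|\le\nu+\omega^2\eta/2\le\omega\eta/2,
$$

and Lemma 2 shows that $\tau$ is unstable. Hence $L<2K$. Comparison with the assumed size of $L$ shows that all $c_l\ge c_*$, for a constant $c_*>0$ independent of $\eta$.

Lemma 1 now gives $\mu\ge\eta L/2\ge(1+\delta)\mu_*$. We next find $\phi\in\Lambda$, and a constant $\delta'>0$, such that

$$
\|\phi\|^2\le2(1-\delta')\eta,\qquad |\phi_0|\ge8\pi/L.\tag{10}
$$

*Case A: $\mu\le\sqrt\eta\,L$.* Take the vector in (6), which satisfies the first inequality. It is nonzero and lies in the hyperplane, so it differs from $\phi_0\vec\tau$. Thus $|\tau_l\phi_0-\phi_l|\ge2\pi$ for some $l$. Since $\phi_l=O(\sqrt\eta)$, we get $|\phi_0|\ge\pi/\tau_l\ge\pi c_*/\mu\ge8\pi/L$ for small $\eta$.

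*Case B: $\mu>\sqrt\eta\,L$.* Apply Lemma 3 with $v_l=0$, $\lambda_l=\eta^{1/2+1/(4n)}$ and $M=\lfloor L/8\rfloor$. This is allowed because $K=O(\eta^{-n/2-1/4})=o(L)$. It gives a phase vector with all components $o(\sqrt\eta)$ and $|\phi_0|\ge16\pi/L$. The projection (5) changes $\phi_0$ by $o(\sqrt\eta)/\mu=o(1/L)$ and leaves all components $o(\sqrt\eta)$. So (10) holds.

By (10), the phase $\tau\phi_0$ makes a full turn, in steps of $|\phi_0|$, as $\tau$ runs through the upper half of the interval. Choose there a $\tau\ge L/2$ with $e^{i\tau\phi_0}=-e^{i\psi}$ and $|\psi|\le|\phi_0|$. Set

$$
\theta=\phi_0+u,\qquad u=-\frac{b\psi}{\mu+b\tau}.
$$

At $z=e^{i\theta}$ the phases become $\phi_l'=\phi_l+\tau_lu$ and $\psi'=\mu\psi/(\mu+b\tau)$. They satisfy $\sum c_l\phi_l'+b\psi'=0$ exactly.

In case A, $|\tau_lu|\le\mu|\psi|/(c_*\tau)=O(\eta)$ and $b\psi'^2\le\mu\psi^2/(4\tau)=o(\eta)$. In case B, both $|\tau_lu|\le b|\psi|/c_*$ and $|\psi'|\le|\psi|$ are $o(\sqrt\eta)$. In either case all phases are $O(\sqrt\eta)$, and Taylor expansion gives

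$$
F_\tau(z)=1-\sum_l c_le^{i\phi_l'}-be^{i\psi'}=-\eta+\tfrac12\|\phi\|^2+o(\eta).
$$

By (10), the real part is at most $-\delta'\eta+o(\eta)$, while the imaginary part is $o(\eta)$. Lemma 2 shows that $\tau$ is unstable. This contradiction completes the proof of Theorem 1. ∎

We now keep the map fixed and increase the number of self-feedbacks. Here the delays need no tuning. Let $I_k$ denote the modified Bessel functions, and define

$$
J(\rho)=\sup_{\beta>0}\,[\beta\rho-\ln I_0(\beta)],
$$

which is positive for $0<\rho<1$.

**Theorem 2.**

*(i) Fix $a,\varepsilon,\kappa$ with $a\varepsilon\kappa>\eta$ and $2b>\eta$. Put $\rho=1-\eta/(a\varepsilon\kappa)$ and fix $0<r<J(\rho)$. Take $\alpha_l=1/N$, and draw the $N$ delays independently and uniformly from $\{1,\dots,T\}$, where $T=\lceil e^{rN}\rceil$. Except with probability exponentially small in $N$, all $\tau\le C_0T$ are stable, where $C_0>0$ does not depend on $N$.*

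*(ii) For $1<a<3$,*

$$
\exp J\Big(\frac{3-a}{1+a}\Big)\le\liminf_{N\to\infty}R_N^{1/N}\le\limsup_{N\to\infty}R_N^{1/N}\le1+\frac{4\pi}{\sqrt{a-1}}.\tag{11}
$$

*Even the total number of stable mutual delays, consecutive or not, is at most exponential in $N$.*

*(iii) For $a>3$, $\sup_NR_N(a)<\infty$.*

As $a\to1$ the left side of (11) is asymptotic to $\sqrt{\pi/(e\eta)}$, so the two bounds have the same order.

For the parameters $a=1.1$, $\varepsilon=0.9$, $\kappa=0.8$ of [5], we have $\rho=0.8737\ldots$ and $e^{J(\rho)}\ge e^{4\rho}/I_0(4)>2.9$. Random delays therefore give a range exceeding $2.9^N$ for large $N$. The coefficient bound $n_l<18.8\,\alpha_l$ quoted in [5] would permit only $n_l=0$ for $N\ge19$ equal weights. With many feedbacks, ZLS thus extends far beyond the integer relations with those coefficients.

*Proof of (i).* We follow the probabilistic argument familiar from random Cayley graphs [13]. Spread delays are also known to stabilize steady states [14]. Choose $0<\rho'<\rho$ and $\beta,\delta>0$ with

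$$
\beta\rho'-\ln(I_0(\beta)+\delta)>r .
$$

Let $C(\theta)=N^{-1}\sum_{l=1}^N\cos\tau_l\theta$ and $\theta_*=2\pi/(\rho'T)$. Cover $[\theta_*,\pi]$ by a grid of spacing $(\rho-\rho')/(2T)$. The grid has $O(T)$ points.

Write $|x|_{2\pi}$ for the distance from $x$ to $2\pi\mathbb Z$. Summing a geometric series gives $|\mathbb E\,e^{ik\tau_l\theta}|\le\pi/(T|k\theta|_{2\pi})$. The series $e^{\beta\cos x}=\sum_kI_{|k|}(\beta)e^{ikx}$ converges absolutely. Hence there is a $k_0$, independent of $N$, such that

$$
\mathbb E\,e^{\beta\cos\tau_l\theta}\le I_0(\beta)+\delta
$$

unless $|k\theta|_{2\pi}\le k_0/T$ for some $1\le k\le k_0$.

At each nonexceptional grid point, Chernoff's bound gives $\Pr(C\ge\rho')\le[e^{-\beta\rho'}(I_0(\beta)+\delta)]^N$. The sum over these points is exponentially small. The exceptional angles lie in at most $k_0^2$ arcs of length at most $2k_0/T$, which contain a bounded number of grid points. At these points $\mathbb E\,C\le\rho'/2$, and Hoeffding's inequality gives $\Pr(C\ge\rho')\le e^{-N\rho'^2/8}$.

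So, with the stated probability, $C<\rho'$ on the whole grid. Since $|C'|\le T$ and $C$ is even, $C\le(\rho+\rho')/2$ for $\theta_*\le|\theta|\le\pi$. For these angles and every $\tau$,

$$
\operatorname{Re}F_\tau(e^{i\theta})\ge1-c_0-b-a\varepsilon\kappa\,C(\theta)\ge a\varepsilon\kappa(\rho-\rho')/2 .
$$

For $|\theta|\le\theta_*$ we have instead

$$
\operatorname{Re}F_\tau(e^{i\theta})\ge2b-\eta-b\tau\theta_*\ge(2b-\eta)/2,
$$

provided $\tau\le(2b-\eta)/(2b\theta_*)=:C_0T$. Thus $\operatorname{Re}F_\tau$ is positive on the circle. Being harmonic, it is positive in the disc. ∎

*Proof of (ii).* For the lower bound, take $\varepsilon=1$ in (i) and let $b$ decrease to $\eta/2$. Then $\rho$ increases to $(3-a)/(1+a)$.

For the upper bound, consider any system with a nonempty finite set $S$ of stable delays. Write $g=1-Q$, and let $\langle\cdot\rangle$ denote the average over the unit circle. We bound

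$$
D=\langle\ln\max(|g|,b)\rangle
$$

from below and from above.

If $Q(1)\le1$, put $x=1$. Otherwise choose $x\in(0,1)$ with $Q(x)=1$. In both cases (3) gives $0\le g(x)\le b-\eta/2$. Apply Lemma 3 with $v_l=c_lx^{\tau_l}$, $\lambda_l=\sqrt\eta/2$ and $\nu=\eta/8$. Since $\sum v_l\le1$,

$$
K\le(1+4/\sqrt\eta)(1+4\pi/\sqrt\eta)^{N+1}=:K_0 .
$$

At resonant angles $|g(xe^{i\theta})-g(x)|\le\eta/4$, and hence $|g(xe^{i\theta})|\le b-\eta/4$.

Both $\ln|g|$ and $\ln\max(|g|,b)$ are subharmonic. Consequently the average of the first over $|z|=x$ is at least $\ln|g(0)|=0$, and the average of the second is at most $D$. Their difference is nonnegative, and at resonant angles it is at least $\ln\frac{b}{b-\eta/4}\ge\frac{\eta}{4a}$. Therefore

$$
D\ge D_0:=\frac{\eta}{4aK_0}.\tag{12}
$$

On the unit circle, $|F_\tau|=\max(|g|,b)\,|1+\xi z^\tau|$, where $\xi=b/g$ if $|g|\ge b$ and $\xi=\bar g/b$ otherwise. The function $\xi$ does not depend on $\tau$, and $|\xi|\le1$. For $\tau\in S$, Jensen's formula gives $\langle\ln|F_\tau|\rangle=0$. Since $\max(|g|,b)\le4$, it follows that for $0<y<1$,

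$$
D+\langle\ln|1+(1-y)\xi z^\tau|\rangle\le\langle\ln(1+4y/|F_\tau|)\rangle.\tag{13}
$$

We estimate the right side with the Turán–Nazarov lemma [15]. It states that a polynomial $P$ with $k$ terms satisfies $\sup_{|z|=1}|P|\le(14/|E|)^{k-1}\sup_E|P|$ for every subset $E$ of the circle of normalized measure $|E|>0$. Our $F_\tau$ has at most $N+3$ terms and $\sup|F_\tau|\ge1$. Hence the set $\{|F_\tau|\le v\}$ has measure at most $14v^{1/(N+2)}$. With $p=1/(2N+4)$, this gives $\langle|F_\tau|^{-p}\rangle\le15$.

Since $\ln(1+v)\le v^p/p$, the right side of (13) is at most $15(4y)^p/p$. Choose $y$ so that this equals $D_0/2$. Then $\ln(1/y)=O(N^2)$ at fixed $a$. Expanding the logarithm on the left of (13) gives

$$
\frac{D_0}{2}\le\operatorname{Re}\sum_{k\ge1}\frac{(y-1)^k}{k}\,\langle\xi^kz^{k\tau}\rangle .
$$

We sum over $\tau\in S$, using $|\xi|\le1$ and the invariance of the average under $z\mapsto z^k$:

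$$
\frac{|S|D_0}{2}\le\ln(1/y)\,\Big\langle\Big|\sum_{\tau\in S}z^\tau\Big|\Big\rangle.\tag{14}
$$

If $S$ is an interval of length $L$, the last average is at most $\pi^{-1}\int_0^\pi\min(L,\pi/\theta)\,d\theta=1+\ln L$. Then $L/(1+\ln L)=O(N^2K_0)$, which gives (11). For arbitrary $S$ the average is at most $\sqrt{|S|}$, so $|S|=O(N^4K_0^2)$. ∎

*Proof of (iii).* Suppose that a sequence of systems, with arbitrary numbers of feedbacks, has ranges tending to infinity. Pass to a subsequence along which $b$ and every coefficient of $Q$ converge. By (3), the limit has $b\ge\eta/2>1$. The limiting $g=1-Q$ has absolutely summable coefficients, so it is continuous on the closed disc, and $g(0)=1$.

By Hurwitz's theorem, $g+bz^\tau$ has no zero in the open disc for any $\tau$. Letting $\tau\to\infty$ shows that $g$ has none either. The minimum principle then gives $|g|\le1$ somewhere on the circle. Since $g$ does not vanish identically there, continuity gives a point $z_0$ of the circle with $0<|g(z_0)|<b$.

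Let $\tau\to\infty$ along a sequence with $z_0^\tau\to1$. At $z=z_0e^{-s/\tau}$, the functions $g(z)+bz^\tau$ converge to $g(z_0)+be^{-s}$, locally uniformly in $\operatorname{Re}s>0$. This limit has a zero with $\operatorname{Re}s=\ln(b/|g(z_0)|)>0$, which contradicts Hurwitz's theorem. ∎

Finally, the exponential range is not confined to a pair of units or to a constant slope. In a network with a stochastic coupling matrix and a common mutual delay, a transverse eigenvalue $\chi$ replaces $bz^\tau$ in (2) by $-\chi bz^\tau$ [7]. The proof of Theorem 2(i) applies with $b(1-\operatorname{Re}\chi)-\eta$ in place of $2b-\eta$, provided this is positive for all transverse eigenvalues.

For the pair, that proof gives $\operatorname{Re}F_\tau\ge\delta_0$ on the circle, with $\delta_0>0$ independent of $N$. Suppose the slope along the synchronized orbit is $a(1+e_t)$ with $|e_t|\le e_*<\delta_0/a$. The transverse perturbation then obeys $F_\tau d=(1-F_\tau)(ed)$, where $z$ acts as the unit delay. Multiply by $d_t$ and sum up to any finite time. Parseval's identity and $|1-F_\tau|\le a$ give

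$$
(\delta_0-ae_*)\sum d_t^2\le\mathrm{const}\cdot\Big(\sum d_t^2\Big)^{1/2},
$$

where the constant comes from the initial data. Hence $d_t\to0$, and the same exponential range holds for all maps whose slope stays in this band.

Several questions remain open. We have not treated the borderline slope $a=3$ or closed the gap between the two sides of (11). Our arguments do not describe the basin of the synchronized state, and they do not cover strongly fluctuating slopes, as in the logistic maps and lasers simulated in [5].

---

[1] A. Pikovsky, M. Rosenblum and J. Kurths, *Synchronization: A Universal Concept in Nonlinear Sciences* (Cambridge University Press, 2001).

[2] P. R. Roelfsema, A. K. Engel, P. König and W. Singer, Nature **385**, 157 (1997).

[3] E. Klein et al., Phys. Rev. E **74**, 046201 (2006); I. Fischer et al., Phys. Rev. Lett. **97**, 123902 (2006).

[4] I. Kanter, E. Kopelowitz and W. Kinzel, Phys. Rev. Lett. **101**, 084102 (2008).

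[5] M. Zigzag, M. Butkovski, A. Englert, W. Kinzel and I. Kanter, arXiv:0811.4066 (2008); see also EPL **85**, 60005 (2009).

[6] M. Zigzag, M. Butkovski, A. Englert, W. Kinzel and I. Kanter, Phys. Rev. E **81**, 036215 (2010); A. Englert et al., Phys. Rev. Lett. **104**, 114102 (2010).

[7] A. Englert, S. Heiligenthal, W. Kinzel and I. Kanter, Phys. Rev. E **83**, 046222 (2011), arXiv:1101.3956.

[8] I. Kanter et al., EPL **93**, 60003 (2011), arXiv:1012.0990; M. Jiménez Martín, O. D'Huys, L. Lauerbach, E. Korutcheva and W. Kinzel, Phys. Rev. E **93**, 022206 (2016), arXiv:1602.05358.

[9] V. Flunkert, S. Yanchuk, T. Dahms and E. Schöll, Phys. Rev. Lett. **105**, 254101 (2010).

[10] J. H. Conway and N. J. A. Sloane, *Sphere Packings, Lattices and Groups*, 3rd ed. (Springer, 1999).

[11] N. J. A. Sloane, V. A. Vaishampayan and S. I. R. Costa, Discrete Comput. Geom. **46**, 472 (2011), arXiv:1004.3072.

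[12] Q. I. Rahman and G. Schmeisser, *Analytic Theory of Polynomials* (Oxford University Press, 2002).

[13] N. Alon and Y. Roichman, Random Struct. Algorithms **5**, 271 (1994).

[14] F. M. Atay, Phys. Rev. Lett. **91**, 094101 (2003); A. C. Martí, M. Ponce and C. Masoller, arXiv:nlin/0505046 (2005).

[15] F. L. Nazarov, St. Petersburg Math. J. **5**, 663 (1994). The form used here is quoted in P. Jaming, arXiv:math/0612367, Sec. 3.1.
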